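\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\poa}{\mathit{POA}}
\newcommand{\opt}{\mathit{OPT}}
\newcommand{\lw}{\mathit{LW}}
\newcommand{\eq}{\mathrm{EQ}}
\newcommand{\mne}{\mathrm{MNE}}
\newcommand{\bne}{\mathrm{BNE}}
\newcommand{\cce}{\mathrm{CCE}}
\newcommand{\menu}{\mathcal{M}}

\title{\bfseries A Universal Reduction for the Price of Anarchy of Autobidding,\\ and the Necessity of Smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Efficiency guarantees for autobidders are usually proved for one auction format and one bidder model at a time. We prove two theorems that hold across formats.

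The first is a reduction. Run \emph{any} mechanism, possibly randomized, in arbitrarily many simultaneous copies, with XOS, subadditive or general valuations. Then its liquid price of anarchy (POA) for Bayes--Nash equilibria with independent private values \emph{equals} its POA for mixed Nash equilibria under complete information. Moreover, budgets do no more harm than value maximizers, and without budgets only the smallest and the largest bidder type matter. No smoothness is assumed.

The second is a converse to the smoothness framework. For every symmetric format in which a lone bidder can win for free and rivals do not help, the POA for XOS autobidders lies between the format's smoothness ratio and twice that ratio. We also find exact values: $3$ for all-pay auctions, $(3+\sqrt5)/2$ for proportional lotteries, and a closed form for coarse correlated equilibria of a general class of pay-your-bid rules. Throughout, the POA is the limit over $\varepsilon$-equilibria as $\varepsilon\to0$.
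\end{abstract}

\section{Introduction}

\paragraph{Background and Motivation.}
An autobidder takes part in many auctions at once, subject to a return-on-investment (ROI) constraint and a budget. In the \emph{hybrid model}, it maximizes its value minus $t$ times its payment. The parameter $t\in[0,1]$ is its \emph{type}: value maximizers have type $0$ and utility maximizers have type $1$. Efficiency is measured by the price of anarchy (POA) for liquid welfare.

To state a guarantee, one must decide which types occur, whether there are budgets, whether values are private, and whether the optimum may use lotteries. Each decision gives a new problem for each auction format. This paper asks: \emph{which of these decisions affect the POA, and which property of the format determines it?}

\paragraph{State of the Art.}
Deng et al.~\cite{DMMZZ} proved that simultaneous first-price auctions have POA about $2.188$ for additive bidders of types $0$ and $1$ without budgets. Colini-Baldeschi et al.~\cite{CKKLST}, whose work is our starting point, obtained the same constant for all types, budgets, XOS valuations and coarse correlated equilibria. Their bounds show two patterns. They depend only on the extreme types, and allowing budgets has the same effect as adding type $0$. Both patterns come out of a type-dependent smoothness calculation for the first-price rule, and the authors suggest that their method should apply much more widely.

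For utility maximizers, smoothness is preserved by simultaneous composition and gives guarantees under incomplete information~\cite{Rou12,ST13}. These extension theorems transfer a particular kind of \emph{proof}. They do not compare the true POAs of two models, and the usual smoothness bound need not be the truth. For simultaneous all-pay auctions it is $2$, whereas the mixed Nash POA is at most $1.82$~\cite{CSTa}.

\paragraph{Our Contributions.}
\begin{enumerate}\itemsep2pt
\item \emph{Private values cost nothing} (Theorem~\ref{thm:main}(i)). For every format, the Bayes--Nash POA of its simultaneous composition equals the mixed Nash POA under complete information. This holds for every type set, with or without budgets. In particular, it holds for classical utility maximizers.
\item \emph{The two patterns of~\cite{CKKLST} hold for the POA of every format} (Theorem~\ref{thm:main}(ii) and~(iii)). Budgets can be replaced by value maximizers, and intermediate types by extreme ones.
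\item \emph{Smoothness is necessary} (Theorem~\ref{thm:smooth}). Under three mild conditions on the format, its POA for XOS autobidders lies between its smoothness ratio $S$ and $2S$.
\item \emph{Exact guarantees} (Table~\ref{tab}). We determine the POA of several formats other than the single-item first-price auction.
\end{enumerate}

\begin{table}[t]
\centering\small
\begin{tabular}{lcccc}
\toprule
\textbf{Format} & \textbf{Largest type} & \textbf{POA} & \textbf{Equilibria} & \textbf{Statement}\\
\midrule
any regular format & $1$ & in $[S,2S]$ & MNE, BNE, CCE & Thm.~\ref{thm:smooth}\\[.4ex]
pay-your-bid & $t\le\theta_\kappa$ & $1+\kappa$ & CCE & Thm.~\ref{thm:pyb}\\[.4ex]
pay-your-bid & $t\ge\theta_\kappa$ & $1+\frac{\kappa t}{1+W_0(-e^{-1-\kappa t})}$ & CCE & Thm.~\ref{thm:pyb}\\[.8ex]
all-pay & any & $3$ & MNE, BNE, CCE & Thm.~\ref{thm:single}\\[.4ex]
proportional lottery & $1$ & $(3+\sqrt5)/2$ & MNE, BNE, CCE & Thm.~\ref{thm:single}\\
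\bottomrule
\end{tabular}
\caption{The POA for XOS valuations and type sets containing $0$, with or without budgets. Here $\kappa$ is the covering number of the format, $\theta_\kappa\in(0,1)$ solves $-\ln(1-\theta)=(1+\kappa)\theta$, and $W_0$ is the principal branch of the Lambert function.}
\label{tab}
\end{table}

\paragraph{Overview and Significance of Our Results.}
Suppose that value maximizers may be present. Then a model with private values, budgets, many types and a randomized optimum has exactly the same POA as the model with complete information, no budgets and two types. The reduction changes neither the format nor the number of bidders. An upper bound for the simple model therefore holds in the rich one, however it was proved. Conversely, a bad example may be built in the rich model and then moved to the simple one.

The statement about private values is false for a single auction. A first-price auction among utility maximizers is efficient at mixed Nash equilibria, but its Bayesian efficiency is $1-1/e^2$~\cite{JL}. We show that composition removes this difference for every mechanism.

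We define the POA through approximate equilibria with vanishing error, as is done in general lower bounds for auctions~\cite{Rou14}. Our upper bounds thus cover exact equilibria, while the equilibria we construct are approximate. In the Bayesian model, each bidder has a fixed type and budget, and its constraints hold in expectation over all signals. We do not determine the POA within $[S,2S]$ for every format.

\paragraph{Our Techniques.}
To remove private values, we take many copies of the Bayesian market and give each bidder $K$ \emph{codewords}. A codeword lists one signal for every copy. The bidder's new valuation is publicly known: it is the best total value over its codewords. The bidder picks a codeword at random and bids in each copy as the listed signal would. Its mixed strategy now plays the role of its private information.

The difficulty is that a rival knows all the codewords. It can tailor its bids to them, and its own best codeword is selected after the outcome is known. A second-moment bound shows that one bid vector cannot be well correlated with most of the codewords. The bound does not depend on the size of the action space.

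For the converse to smoothness, value maximizers with spare ROI reproduce any bid distribution on which smoothness fails. The bidders who ought to win receive outside options worth as much as their best deviation.

\paragraph{Further Related Work.}
The POA of autobidding was first studied by Aggarwal et al.~\cite{ABM}, and Liaw et al.~\cite{LMP,LMZ} treated non-truthful auctions. Kroll et al.~\cite{KST} recently proved tight liquid welfare bounds for utility maximizers with budgets. Our removal of budgets uses the proxy instance of~\cite{CKKLST}. We add a replication step, which makes the proxy preserve approximate equilibria.

Roughgarden~\cite{Rou15} showed that smoothness is tight for congestion games, and Nadav and Roughgarden~\cite{NR} described its limits by duality. D\"utting and Kesselheim~\cite{DK} characterized the algorithms that give a small POA in single-parameter pay-your-bid mechanisms. Our covering number is the revenue covering parameter of Hartline et al.~\cite{HHT}. Bidders who mix over many equally good bundles appear in the lower bounds of Christodoulou et al.~\cite{CKST}. The use of codewords is borrowed from random coding in information theory.

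\section{Preliminaries}

\paragraph{Formats and Markets.}
A \emph{format} for $n$ bidders gives each bidder $i$ an action set $A_i$ and a finite outcome set $Y_i$. It also specifies which allocations in $\prod_iY_i$ are feasible. It maps each action profile measurably to a lottery over feasible allocations and to finite, non-negative expected payments. Each $A_i$ contains an action \emph{abstain}, which costs nothing. A \emph{market} consists of $m\ge1$ simultaneous copies of the format with independent lotteries.

\paragraph{Valuation Functions.}
A valuation is a function $v_i\colon Y_i^m\to\mathbb R_{\ge0}$. A class of valuations, specified for all $m$, is \emph{closed} if it is preserved by four operations: non-negative scaling, sums over disjoint groups of copies, finite maxima, and capping $v\mapsto\min(v,B)$. When outcomes are sets of items, the XOS, the subadditive and the monotone valuations each form a closed class.

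More generally, let $\mathcal C$ be a class of valuations for one copy that is preserved by scaling and capping. A valuation is \emph{XOS over $\mathcal C$} if it is a maximum of finitely many \emph{clauses} $\sum_jc_j(x^j)$ with $c_j\in\mathcal C$. This class is closed~\cite{ST13}. For capping, take a clause that attains $v(x)$, cap each $c_j$ at $c_j(x^j)$, and scale by $\min(1,B/v(x))$; then take the maximum over all $x$.

\paragraph{Hybrid Agent Model.}
An \emph{instance} consists of a market and, for each bidder $i$, a type $t_i$, a budget $B_i\in(0,\infty]$, and a valuation $v_i(\theta_i;\cdot)$ that depends on a private signal $\theta_i$. The signals are independent, and $\theta_i$ has distribution $\pi_i$ with finite support $\Theta_i$. We write $\Theta=\prod_i\Theta_i$. Under \emph{complete information} each $\Theta_i$ is a singleton. An instance is \emph{budget-free} if every $B_i=\infty$. As in~\cite{CKKLST}, ROI targets are normalized to $1$.

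A \emph{play} gives each bidder an independent mixed action for each of its signals. Under complete information we also consider correlated plays, which are arbitrary distributions over action profiles. Let $W_i$ and $P_i$ be the expected value and payment of $i$. The \emph{menu} $\menu_i$ is the set of finite pairs $(v,p)$ of expected value and payment that $i$ can obtain by a unilateral deviation. A deviation may be randomized and may depend on $\theta_i$, but not on the action recommended to $i$. Menus are convex.

\paragraph{Liquid Welfare and Equilibrium Notions.}
The liquid welfare of a play is $\lw=\sum_i\min(W_i,B_i)$. The benchmark $\opt$ is the largest value of this expression over all rules that map signal profiles to lotteries over feasible allocations. We assume $\opt>0$. In a budget-free instance, a deterministic rule is optimal.

\begin{definition}
Bidder $i$ is \emph{$\Delta$-stable} if
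\begin{align}
P_i&\le\min(W_i,B_i)+\Delta, \tag{E1}\label{E1}\\
v-t_ip&\le W_i-t_iP_i+\Delta\quad\text{for all }(v,p)\in\menu_i\text{ with }p+\Delta\le\min(v,B_i). \tag{E2}\label{E2}
\end{align}
A play is an \emph{$\varepsilon$-equilibrium} if every bidder is $(\varepsilon\cdot\opt)$-stable.
\end{definition}

Both conditions weaken as $\Delta$ grows. For $\varepsilon=0$ we obtain the exact equilibria of~\cite{CKKLST}. We write BNE for independent plays, MNE for independent plays under complete information, and CCE for correlated plays under complete information.

\paragraph{Liquid Price of Anarchy.}
Fix a format, a valuation class and a non-empty closed set $T\subseteq[0,1]$. For $\eq\in\{\bne,\mne,\cce\}$ let
\[
\poa_{\eq}(T)=\lim_{\varepsilon\downarrow0}\ \sup\ \frac{\opt}{\lw}.
\]
The supremum ranges over all $m$, all budget-free instances with types in $T$, and all their $\varepsilon$-equilibria of kind $\eq$. We define $\poa^{B}_{\eq}(T)$ in the same way with budgets allowed.

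\section{The Universal Reduction}

\begin{theorem}[Reduction Theorem]\label{thm:main}
Fix any format, any closed valuation class and any type set $T$, and let $\eq\in\{\mne,\cce\}$. Then:
\begin{enumerate}\itemsep0pt
\item[(i)] $\poa_{\bne}(T)=\poa_{\mne}(T)$ and $\poa^B_{\bne}(T)=\poa^B_{\mne}(T)$;
\item[(ii)] $\poa^B_{\eq}(T)\le\poa_{\eq}(T\cup\{0\})$;
\item[(iii)] $\poa_{\eq}(T)=\poa_{\eq}(\{\min T,\max T\})$.
\end{enumerate}
In particular, if $0\in T$, then $\poa^B_{\bne}(T)=\poa_{\mne}(\{0,\max T\})$.
\end{theorem}

The last statement follows from (i)--(iii) because infinite budgets are allowed. Part~(i) needs both closure and independence. It fails for additive valuations, by~\cite{JL}. It also fails for correlated signals, under which simultaneous first-price auctions have unbounded POA~\cite{FFGL}.

We prove the three parts in turn. Throughout, $C$ is an upper bound on all values in the given instance.

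\subsection{Removing Private Values}

We first record that stability survives small changes of the menu.

\begin{lemma}\label{lem:perturb}
Let a bidder with data $(W,P,\menu)$ be $\Delta$-stable. Consider data $(\hat W,P,\hat\menu)$ with the same type $t$ and budget $B$, where $\hat W\ge W-\eta$. Suppose that for each $(v,p)\in\hat\menu$ with $p\le v$ there is $(v',p')\in\menu$ with $v'\ge v-\eta$ and $p'\le p+\eta$. Then the new data are $(\Delta+3\eta)$-stable.
\end{lemma}

\begin{proof}
Condition \eqref{E1} is immediate. If $p+\Delta+3\eta\le\min(v,B)$, then $p'+\Delta\le\min(v',B)$. Hence
\[
v-tp\le v'-tp'+2\eta\le W-tP+\Delta+2\eta\le\hat W-tP+\Delta+3\eta.\qedhere
\]
\end{proof}

\paragraph{The Codeword Instance.}
Fix a Bayesian instance whose signal probabilities are rational, and a play $\sigma$. The new market has $N$ \emph{blocks}, each a copy of the original market. Block $j$ carries a label
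\[
z^j=(z^j_{i,l})_{i\in[n],\,l\in[K]},\qquad z^j_{i,l}\in\Theta_i.
\]
We choose the labels so that, for a uniformly random $j$, the $nK$ entries are independent and $z^j_{i,l}\sim\pi_i$. For each $K$ this is possible for arbitrarily large $N$. The $l$-th codeword of bidder $i$ is $(z^j_{i,l})_{j\in[N]}$. Bidder $i$ keeps its type and has budget $NB_i$. Its valuation is
\begin{equation}\label{eq:hatv}
\hat v_i(x^1,\dots,x^N)=\max_{l\in[K]}\ \sum_{j=1}^N v_i(z^j_{i,l};x^j).
\end{equation}
This is a complete-information instance in the same valuation class. In the play $\hat\sigma$, each bidder $i$ privately draws $k_i\in[K]$ uniformly. It then draws its action in block $j$ from $\sigma_i(z^j_{i,k_i})$, independently over blocks.

The next lemma says that knowing the rivals' codewords is of little use. Fix a bidder $i$. For $k=(k_h)_{h\ne i}$, write $z^j[k]=(z^j_{h,k_h})_{h\ne i}$. Expectations over $j$ and $k$ are uniform.

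\begin{lemma}[Decoupling Lemma]\label{lem:decouple}
Given functions $H_\theta\colon[N]\to[0,\Lambda]$ for $\theta\in\Theta$, define
\[
H(k,l)=\E_j\,H_{(z^j_{i,l},\,z^j[k])}(j),\qquad
\bar H(l)=\E_j\,\E_{\theta_{-i}\sim\pi_{-i}}H_{(z^j_{i,l},\,\theta_{-i})}(j).
\]
Then $\E_k\max_l|H(k,l)-\bar H(l)|\le|\Theta|\,\Lambda\sqrt{n/K}$.
\end{lemma}

\begin{proof}
Put $\chi_k^\theta(j)=\mathbf 1[z^j[k]=\theta_{-i}]-\pi_{-i}(\theta_{-i})$. Then
\[
H(k,l)-\bar H(l)=\sum_{\theta\in\Theta}\E_j\bigl[\mathbf 1[z^j_{i,l}=\theta_i]\,H_\theta(j)\,\chi_k^\theta(j)\bigr].
\]
Let $Z=(z^j_{i,l})_{l\in[K]}$ be bidder $i$'s part of the random label. It determines the indicator for every $l$. Therefore
\[
\max_l|H(k,l)-\bar H(l)|\le\sum_\theta\E_Z\bigl|\E_j[H_\theta\chi^\theta_k\mid Z]\bigr|.
\]
Fix $\theta$ and $Z$, and let $s_k$ be the sign of the inner expectation. Given $Z$, the other entries of the label are still independent with their original laws. So each $\chi^\theta_k$ has mean zero and absolute value at most $1$. Moreover, $\chi^\theta_k$ and $\chi^\theta_{k'}$ are independent unless $k_h=k'_h$ for some $h$. For independent uniform $k$ and $k'$, this has probability at most $n/K$. By Cauchy--Schwarz,
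\[
\E_k\bigl|\E_j[H_\theta\chi^\theta_k\mid Z]\bigr|
=\E_j\bigl[H_\theta\,\E_k[s_k\chi^\theta_k]\bigm|Z\bigr]
\le\Lambda\,\E_j\bigl[(\E_k[s_k\chi^\theta_k])^2\bigm|Z\bigr]^{1/2}
\le\Lambda\sqrt{n/K}.
\]
Averaging over $Z$ and summing over $\theta$ proves the lemma.
\end{proof}

From now on we divide all values, payments and budgets of the codeword instance by $N$. Condition on the chosen codewords, and let $i$ either follow $\hat\sigma$ or play a fixed action. The outcomes of the blocks are then independent. So each of the $K$ normalized sums in \eqref{eq:hatv}, call it $X_l$, has standard deviation at most $C/\sqrt N$, and
\begin{equation}\label{eq:conc}
\max_l\E X_l\ \le\ \E\max_lX_l\ \le\ \max_l\E X_l+KC/\sqrt N.
\end{equation}

\begin{lemma}\label{lem:menu}
Let $\eta>0$. There is a $K$ such that the following holds for all large $N$. For every bidder $i$ and every pair $(v,p)$ with $p\le v$ in its menu under $\hat\sigma$, there is $(v',p')\in\menu_i$ with $v'\ge v-\eta$ and $p'\le p+\eta$.
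\end{lemma}

\begin{proof}
Let $\Lambda\ge C$ and put $\xi=|\Theta|\Lambda\sqrt{n/K}+KC/\sqrt N$. First consider any pure deviation $(a^j)_{j\in[N]}$, with pair $(v,p)$. Suppose $a^j$ is played against $\sigma_{-i}(\theta_{-i})$ in the original market. Let $F_\theta(j)$ be its expected value under $v_i(\theta_i;\cdot)$, and let $G_\theta(j)$ be the minimum of $\Lambda$ and its expected payment.

Since $G_\theta$ does not depend on $\theta_i$, the number $\bar G=\bar G(l)$ does not depend on $l$. Let $l^*$ maximize $\bar F(l)$. By \eqref{eq:conc} and Lemma~\ref{lem:decouple},
\[
v\le\E_k\max_lF(k,l)+KC/\sqrt N\le\bar F(l^*)+\xi,
\qquad
p\ge\E_kG(k,l^*)\ge\bar G-\xi.
\]

Call block $j$ \emph{expensive} if the expected payment of $a^j$ exceeds $\Lambda$ for some $\theta_{-i}$. Let $q>0$ be the smallest probability of a signal profile. An expensive block has $\E_{\theta_{-i}}G_\theta(j)\ge q\Lambda$. So the fraction of expensive blocks is at most $\bar G/(q\Lambda)$.

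Now define a deviation in the original instance. On signal $\theta_i$, draw $j$ uniformly from the blocks with $z^j_{i,l^*}=\theta_i$. Play $a^j$ if $j$ is not expensive, and abstain everywhere otherwise. The index $j$ is uniform on $[N]$ and independent of $\theta_{-i}$. So this deviation pays at most $\bar G$ and has value at least $\bar F(l^*)-C\bar G/(q\Lambda)$. Its pair $(v',p')$ satisfies
\[
p'\le p+\xi,\qquad v'\ge v-\xi-\frac{C(p+\xi)}{q\Lambda}.
\]
These inequalities are linear, so they extend to randomized deviations by averaging. When $p\le v\le C$, both errors are at most $\eta$ once we choose first $\Lambda$, then $K$, and then $N$ large enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Complete information is a special case, so only ``$\le$'' needs proof. Take a Bayesian $\varepsilon$-equilibrium $\sigma$. Perturbing the signal probabilities by factors $1\pm\zeta$ changes $\opt$, and the value and payment of every strategy, by factors $1+O(\zeta)$. Only pairs with $p\le v\le C$ matter in \eqref{E2}. So we may assume that the probabilities are rational, at the cost of doubling $\varepsilon$ and changing $\lw/\opt$ arbitrarily little.

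Let $\Delta=\varepsilon\cdot\opt$. Build the codeword instance with $\eta=\Delta$ in Lemma~\ref{lem:menu} and with $KC/\sqrt N\le\Delta$. It is budget-free if the original is. Its normalized optimum is at least $\opt$: allocate block $j$ by applying the optimal rule to $(z^j_{i,1})_{i\in[n]}$, and use $l=1$ in \eqref{eq:hatv}.

Under $\hat\sigma$, bidder $i$ pays $P_i$. Given the chosen codewords, $X_{k_i}$ has mean $W_i$. Every other $X_l$ has mean $W_i'$, the expected value of $i$'s outcome under $\sigma$ for an independently drawn signal. By \eqref{eq:conc}, the new value $\hat W_i$ satisfies
\[
W_i\le\hat W_i\le\max(W_i,W_i')+\Delta.
\]
Lemmas~\ref{lem:perturb} and~\ref{lem:menu} now show that $\hat\sigma$ is a $4\varepsilon$-equilibrium.

It remains to control $W_i'$. In the original instance, $i$ can ignore its signal and play as a fresh signal would. Hence $(W_i',P_i)\in\menu_i$. Suppose $W_i'>W_i+2\Delta$. Then $P_i+\Delta\le W_i'$ by \eqref{E1}, and the deviation gains more than $\Delta$. So \eqref{E2} forces $B_i<P_i+\Delta\le W_i+2\Delta$. In all cases, therefore, $\min(\hat W_i,B_i)\le\min(W_i,B_i)+3\Delta$.

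Thus the new ratio of liquid welfare to optimum is at most $\lw/\opt+3n\varepsilon$. Letting $\varepsilon\to0$ completes the proof.
\end{proof}

\subsection{Removing Budgets}

Capping a random value at the budget can lower its expectation, even when that expectation is below the budget. We avoid this by first making the value concentrated.

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Take a complete-information $\varepsilon$-equilibrium and let $\Delta=\varepsilon\cdot\opt$. Repeat the play independently in $N$ blocks. Give bidder $i$ no budget and the valuation
\[
\min\Bigl(\sum_jv_i(x^j),\,NB_i\Bigr).
\]
Give it type $0$ if $W_i>B_i$, and type $t_i$ otherwise. Normalize by $N$ and let $\eta=C/\sqrt N$.

The payment of $i$ is still $P_i$. By Jensen's inequality and the variance bound, its value lies between $\min(W_i,B_i)-\eta$ and $\min(W_i,B_i)$. So the liquid welfare does not increase, and \eqref{E1} holds with $\Delta+\eta$. Independent draws from the optimal lottery show that the new optimum is at least $\opt-n\eta$.

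A deviation induces a pair in $\menu_i$ in each block. Their average $(v,p)$ lies in $\menu_i$ by convexity. The deviation pays $p$ and has value $\tilde v\le\min(v,B_i)$. If $W_i>B_i$, the bidder is a value maximizer who already has value at least $B_i-\eta$, so it gains at most $\eta$. Otherwise, $p+\Delta\le\tilde v$ implies $p+\Delta\le\min(v,B_i)$, and so $\tilde v-t_ip\le W_i-t_iP_i+\Delta$. Every bidder is therefore $(\Delta+\eta)$-stable. Let $N\to\infty$ and then $\varepsilon\to0$.
\end{proof}

\subsection{Removing Intermediate Types}

We use the following dual form of stability.

\begin{lemma}\label{lem:dual}
Suppose a bidder of type $t$ without a budget satisfies \eqref{E2} with $\Delta$. Then there is $\alpha\in[0,1]$ such that, with $\gamma=1-\alpha(1-t)$,
\begin{equation}\label{eq:dual}
v-\gamma p\le\alpha(W-P)+(1-\gamma)P+\Delta\qquad\text{for all }(v,p)\in\menu.
\end{equation}
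Conversely, \eqref{eq:dual} implies \eqref{E2} with every $\Delta'>\Delta$.
\end{lemma}

\begin{proof}
Inequality \eqref{eq:dual} rearranges to $\alpha(v-tp-W+tP)+(1-\alpha)(v-p)\le\Delta$. By \eqref{E2}, the convex set of points $(v-tp-W+tP,\ v-p)$ misses the open quadrant $(\Delta,\infty)^2$. A separating line has a non-negative normal, which we scale to $(\alpha,1-\alpha)$. Conversely, a pair that violates \eqref{E2} with $\Delta'$ has both coordinates at least $\Delta'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
Let $t^-=\min T$ and $t^+=\max T$. Only ``$\le$'' needs proof. Fix $\beta,\delta>0$ with $\beta-\delta>1/\poa_{\eq}(T)$. For every $\varepsilon\in(0,1)$ there is a budget-free $\varepsilon$-equilibrium with $\lw\le(\beta-\delta)\opt$. Measure money in units of $\opt$, so that $\opt=1$.

Let $O_i$ be the value of $i$ in an optimal allocation, and call $i$ \emph{poor} if $W_i<\beta O_i$. We keep the play, multiply $v_i$ by a factor $s_i$, and give $i$ a type in $\{t^-,t^+\}$. Poor bidders will have $s_i\ge1$, and the others $s_i\le1$. The new instance then satisfies
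\begin{equation}\label{eq:deficit}
\beta\,\opt'-\lw'\ \ge\ \sum_is_i(\beta O_i-W_i)\ \ge\ \sum_i(\beta O_i-W_i)\ \ge\ \delta.
\end{equation}
We show that every bidder can be made $3\sqrt\varepsilon$-stable. We drop the index $i$.

\medskip\noindent\textbf{Case 1: the bidder is not poor.}
If $t=t^-$, change nothing. Otherwise let $r=t^-/t$, and use type $t^-$ and
\[
s=\max\bigl(r,\min(1,P/W)\bigr),
\]
with $s=1$ if $W=0$. Then $P\le sW+\varepsilon$. Consider a pair of the old menu with $p+3\varepsilon\le sv$. By \eqref{E2}, $v-tp\le W-tP+\varepsilon$. Its new gain is
\[
sv-t^-p=r(v-tp)+(s-r)v.
\]
If $s=r$, this is at most $sW-t^-P+\varepsilon$. If $s>r$, then $P\ge sW$, and so
\[
(1-ts)v+3t\varepsilon\le v-tp\le(1-ts)W+\varepsilon.
\]
This gives $v<W$ when $t>1/2$, and $v\le W+2\varepsilon$ when $t\le1/2$. The new gain is thus at most $sW-t^-P+2\varepsilon$.

\medskip\noindent\textbf{Case 2: the bidder is poor and $t\le\sqrt\varepsilon$.}
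Use $s=1$ and type $t^-$. Every relevant deviation has $p\le v\le\opt=1$. So its advantage increases by at most $(t-t^-)p\le\sqrt\varepsilon$.

\medskip\noindent\textbf{Case 3: the bidder is poor and $t>\sqrt\varepsilon$.}
Use type $t^+$, and take $\alpha$ and $\gamma\in[t,1]$ from Lemma~\ref{lem:dual}. Since $W-P\ge-\varepsilon$, inequality \eqref{eq:dual} stays true with error $2\varepsilon$ if we keep $\gamma$ and replace $\alpha$ by any $\alpha'\in[\alpha,1]$.

If $\gamma>t^+$, use $s=1$ and $\alpha'=(1-\gamma)/(1-t^+)$. This gives \eqref{eq:dual} for type $t^+$, so the bidder is $3\varepsilon$-stable.

If $\gamma\le t^+$, use $\alpha'=1$ and $s=t^+/\gamma\in[1,1/\sqrt\varepsilon]$. Multiplying \eqref{eq:dual} by $s$ gives $sv-t^+p\le sW-t^+P+2\sqrt\varepsilon$ for every pair. Condition \eqref{E1} persists because $s\ge1$.

\medskip
By \eqref{eq:deficit}, $\opt'\ge\delta/\beta$ and $\lw'<\beta\,\opt'$. So the play is a $(3\beta\sqrt\varepsilon/\delta)$-equilibrium of the new instance, with ratio greater than $1/\beta$. Let $\varepsilon\to0$, and then let $\beta\downarrow1/\poa_{\eq}(T)$.
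\end{proof}

\section{The Necessity of Smoothness}

From now on, formats are defined for every number of bidders, and the POA is the supremum over $n$. Theorem~\ref{thm:main} applies for each $n$. Valuations are XOS over a class $\mathcal C$ common to all bidders.

\subsection{Tests and the Smoothness Ratio}

Let $D$ be a distribution over the actions of some \emph{incumbents} in one auction. Let $R(D)$ be their expected total payment. A newcomer with valuation $c\in\mathcal C$ who joins with a mixed action obtains a pair $(v,p)$. Taking suprema over these pairs, define
\[
u_t(c,D)=\sup\,(v-tp),\qquad g_t(c,D)=\sup\{v-tp: p\le v\},\qquad u=u_1=g_1.
\]

\begin{definition}
A format is \emph{regular} if the following hold.
\begin{enumerate}\itemsep0pt
\item[(R1)] It is symmetric. An abstaining bidder gets a null outcome, which every $c\in\mathcal C$ values at $0$. It has no effect on the other bidders or on feasibility.
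\item[(R2)] A lone bidder can obtain, surely and for free, an outcome that some $c\in\mathcal C$ values positively.
\item[(R3)] Adding an incumbent to $D$ never increases $u(c,D)$.
\end{enumerate}
\end{definition}

A \emph{test} consists of a distribution $D$ with $R=R(D)<\infty$, \emph{entrants} with valuations $c_i\in\mathcal C$, and a feasible allocation $(y_i)$ to the entrants with $V=\sum_ic_i(y_i)>0$. For $\eq=\mne$ we require $D$ to be a product distribution. For $\eq=\cce$ it is arbitrary. The \emph{smoothness ratio} is
\[
S_{\eq}=\sup_{\text{tests}}\ \frac{V}{\sum_iu(c_i,D)+R}.
\]
A $(\lambda,\mu)$-smooth format in the sense of~\cite{ST13} has $S_{\eq}\le\max(1,\mu)/\lambda$. Under (R3), a finite ratio $S$ amounts to $(1/S,1)$-smoothness in which a deviation may depend on the distribution of the rivals' actions.

\begin{theorem}\label{thm:smooth}
Let the format be regular, let $\{0,1\}\subseteq T$, and let $\eq\in\{\mne,\cce\}$. Then
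\[
S_{\eq}\ \le\ \poa_{\eq}(T)\ =\ \poa^B_{\eq}(T)\ \le\ 2S_{\eq}.
\]
The bounds for $\mne$ also hold for $\bne$.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:smooth}}

The first lemma turns any test into a bad equilibrium.

\begin{lemma}\label{lem:lower}
Assume \textup{(R1)} and \textup{(R2)}, and fix a test and a type $t$. Put $f_i=0$ if $u(c_i,D)=0$, and $f_i=u_t(c_i,D)$ otherwise. Then
\[
\poa_{\eq}(\{0,t\})\ \ge\ \frac{V+R}{\sum_if_i+R}.
\]
\end{lemma}

\begin{proof}
The market has $N$ test auctions and one private auction for each bidder. By (R2), scaling and capping, there is $c^\circ\in\mathcal C$ with maximum $1$ such that a lone bidder obtains value $1$ for free. Every bidder does so in its private auction and abstains in the other private auctions.

The incumbents are value maximizers. They play $D$ independently in each test auction. An incumbent with expected payment $r$ under $D$ has valuation $Nrc^\circ$ in its private auction and values nothing else. It meets its ROI constraint and has the largest possible value, so it is stable.

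The entrants have type $t$ and abstain in the test auctions. The valuation of entrant $i$ is the maximum of $Nf_ic^\circ$ in its private auction and $X=\sum_jc_i(x^j)$ over the test auctions. If $u(c_i,D)=0$, every deviation has $v\le p$, so \eqref{E2} holds for every $\Delta>0$. Otherwise, consider a pure deviation with expected payment $p$. The test auctions are independent, so its gain is at most
\[
\E\max(Nf_i,X)-tp\ \le\ \max(Nf_i,\ \E X-tp)+O(\sqrt N)\ \le\ Nf_i+O(\sqrt N).
\]
The constant depends only on $c_i$, so the same bound holds for mixed deviations.

Finally, $\opt\ge N(V+R)$ and $\lw=N(\sum_if_i+R)$. The play is an $O(1/\sqrt N)$-equilibrium, and the claim follows.
\end{proof}

The second lemma is the calibration argument of~\cite{CKKLST}, stated for arbitrary formats and approximate equilibria.

\begin{lemma}\label{lem:upper}
Let $t,w\in[0,1]$ and $\beta>0$, and put $h=\min\bigl(g_t,(1-w)g_0\bigr)$. Suppose that
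\begin{equation}\label{eq:smooth}
\sum_ih(c_i,D_{-i})+wR(D)\ \ge\ \beta\sum_ic_i(y_i)
\end{equation}
for all $c_i\in\mathcal C$, all feasible $y$, and all distributions $D$ of the bidders' actions in one auction (product distributions if $\eq=\mne$). Then $\poa_{\eq}(\{0,t\})\le1/\beta$.
\end{lemma}

\begin{proof}
Take an $\varepsilon$-equilibrium, choose units with $\opt=1$, and let $\eta=\sqrt\varepsilon<1$. Let $(c_{ij})_j$ be a clause that attains the value of $i$ in an optimal allocation. Let $D^j$ be the distribution of the actions in auction $j$. Put
\[
G_i=\sum_jg_{t_i}\bigl((1-\eta)c_{ij},D^j_{-i}\bigr).
\]
Nearly optimal actions in all auctions form a deviation with $p\le(1-\eta)v$ and $v-t_ip\ge G_i-\eta$. If $v\ge\eta$, then $p+\varepsilon\le v$ and \eqref{E2} applies. If $v<\eta$, then $G_i<2\eta$, while $W_i-t_iP_i\ge-\varepsilon$ by \eqref{E1}. In both cases,
\[
W_i-t_iP_i\ge G_i-3\eta.
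\]

Let $\delta_i=1$ if $t_i\ge w$, and $\delta_i=(1-w)/(1-t_i)$ otherwise. In the second case,
\[
W_i-wP_i=\delta_i(W_i-t_iP_i)+(1-\delta_i)(W_i-P_i).
\]
So in both cases $W_i-wP_i\ge\delta_iG_i-4\eta$. Since $g_{t_i}\ge(1-t_i)g_0$ and $t_i\in\{0,t\}$, we have $\delta_ig_{t_i}\ge h$. Sum over the bidders and apply \eqref{eq:smooth} in each auction. The payments cancel, and $\lw\ge\beta(1-\eta)-4n\eta$. Let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
By Theorem~\ref{thm:main}, it suffices to bound $\poa_{\eq}(\{0,1\})$. The lower bound is Lemma~\ref{lem:lower} with $t=1$. For the upper bound take $t=1$ and $w=1/2$. Since $g_0\ge g_1=u$, condition (R3) gives
\[
h(c_i,D_{-i})\ge\tfrac12u(c_i,D_{-i})\ge\tfrac12u(c_i,D).
\]
Hence \eqref{eq:smooth} holds with $\beta=1/(2S_{\eq})$.
\end{proof}

For coarse correlated equilibria, smoothness is necessary even without value maximizers, provided that first-price auctions are also present.

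\begin{proposition}
Run a format satisfying \textup{(R1)} alongside single-item first-price auctions. For budget-free utility maximizers whose valuations are additive across auctions, the POA of CCE is at least $1+S_{\cce}/e$.
\end{proposition}

\begin{proof}
Fix a test and let $U=\sum_iu(c_i,D)$. In one copy of the format, the incumbents play $D$ and value nothing. The entrants have valuations $c_i$ and abstain. A bidder gains at most $r$ by deviating there, where $r$ is its expected payment or $u(c_i,D)$, respectively. These numbers sum to $U+R$.

Give each bidder its own first-price auction, for an item that it values at $er$. Draw $x$ with distribution function $1/(e(1-x))$ on $[0,1-1/e]$, so that $\E x=1-2/e$. A dummy with no value bids $xer$, and the bidder bids marginally more. Up to this margin, its utility there is $2r$, whereas every fixed bid yields at most $r$. A deviation thus loses $r$ there and gains at most $r$ elsewhere. The welfare is $e(U+R)$, and the optimum is at least $V+e(U+R)$.
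\end{proof}

\section{Exact Liquid Welfare Guarantees}

In this section $0\in T$ and $t=\max T$. By Theorem~\ref{thm:main}, it suffices to consider the types $\{0,t\}$ without budgets. Every upper bound below then holds for Bayes--Nash equilibria with budgets.

\subsection{Pay-Your-Bid Formats}

In a \emph{pay-your-bid format}, a participant names an outcome $y$ and a bid $b\ge0$. The rivals' actions $a$ determine a threshold $\tau(y,a)$. If $b>\tau$, the bidder gets $y$ and pays $b$. If $b<\tau$, it gets and pays nothing. If $b=\tau$, either may happen.

We assume (R1) and (R2). We also assume that scaling all bids by a positive factor preserves the allocation, and that adding a rival never lowers a threshold. The class $\mathcal C$ consists of all valuations that vanish on the null outcome. The \emph{covering number} is
\[
\kappa=\sup_{a,\ y\text{ feasible}}\ \frac{\sum_i\tau(y_i,a)}{R(a)},
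\]
where null outcomes have threshold $0$ and $0/0=0$. Selling $k$ units to the $k$ highest bidders has $\kappa=1$, and so does the greedy rule on a matroid~\cite{HHT}.

For $z>0$, let $\omega(z)=1+W_0(-e^{-1-z})$. This is the solution in $(0,1)$ of $-\ln(1-\omega)=\omega+z$. Let $\theta_\kappa\in(0,1)$ solve $-\ln(1-\theta)=(1+\kappa)\theta$. For $t>0$, we have $\omega(\kappa t)\le t$ exactly when $t\ge\theta_\kappa$, with equality at $\theta_\kappa$.

\begin{theorem}\label{thm:pyb}
For every pay-your-bid format with $0<\kappa<\infty$,
\[
\poa_{\cce}(T)=\poa^B_{\cce}(T)=
\begin{cases}
1+\kappa,& t\le\theta_\kappa,\\[2pt]
1+\kappa t/\omega(\kappa t),& t\ge\theta_\kappa.
\end{cases}
\]
\end{theorem}

For $\kappa=1$ this is the function found in~\cite{CKKLST} for the first-price auction. The two distributions in the proof are adapted from that paper.

\begin{proof}
\emph{Upper bound.} First let $t\ge\theta_\kappa$. Put
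\[
z=\kappa t,\qquad\omega=\omega(z)\le t,\qquad\beta=\frac{\omega}{\omega+z},\qquad\mu=\frac{t}{\omega+z},\qquad w=1-\beta=\kappa\mu.
\]
Let $V_i=c_i(y_i)>0$, and let $\tau_i$ be the threshold for $y_i$ under $D_{-i}$. A bid with density $\mu/(V_i-tb)$ on $[0,\omega V_i/t]$ never exceeds $V_i$. Its expected gain is $\mu\,\E(\omega V_i/t-\tau_i)^+$. Hence $g_t\ge\beta V_i-\mu\E\tau_i$. Bidding $V_i$ shows that $g_0\ge V_i-\E\tau_i$. Since $\beta\le\mu$, we get $h\ge\beta V_i-\mu\E\tau_i$.

Rivals do not lower thresholds, so $\sum_i\E\tau_i\le\kappa R(D)$. This proves \eqref{eq:smooth}, and the POA is at most $1/\beta=1+z/\omega$. At $t=\theta_\kappa$ the bound is $1+\kappa$. By Theorem~\ref{thm:main}(iii) it then holds for the type set $[0,\theta_\kappa]$, and so for every smaller $t$.

\emph{Lower bound.} Choose $a$ and $y$ such that $\sum_i\tau(y_i,a)/R(a)$ approaches $\kappa$. Let entrant $i$ value $y_i$ at $V_i=\tau(y_i,a)$ and every other outcome at $0$. If the incumbents play $a$, then $u=0$ for every entrant. Lemma~\ref{lem:lower} gives $1+\kappa$.

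For $t\ge\theta_\kappa$, multiply all bids in $a$ by a common random factor $s$ with
\[
\Pr[s\le x]=\frac{1-\omega}{1-tx}\qquad(0\le x\le\omega/t).
\]
When $s=0$ the incumbents abstain. Then $u_t(c_i,D)\le(1-\omega)V_i$. Also,
\[
t\,\E s=\omega+(1-\omega)\ln(1-\omega)=\omega^2-z(1-\omega).
\]
In the limit, Lemma~\ref{lem:lower} gives
\[
\frac{\kappa+\E s}{\kappa(1-\omega)+\E s}=\frac{\omega^2+z\omega}{\omega^2}=1+\frac z\omega.\qedhere
\]
\end{proof}

If $\kappa$ is approached by profiles with a single bid, both tests have one incumbent. The formula then holds for MNE and BNE as well.

\subsection{All-Pay Auctions and Proportional Lotteries}

Both formats sell one item and charge every bidder its bid. In the \emph{all-pay auction} the highest bid wins. In the \emph{proportional lottery} the winning probabilities are proportional to the bids. Ties in the former, and all-zero bids in the latter, are resolved uniformly among the participants.

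\begin{theorem}\label{thm:single}
The following hold for MNE, BNE and CCE, with or without budgets. The all-pay auction has POA exactly $3$ for every $T\ni0$. The proportional lottery has POA exactly $(3+\sqrt5)/2$ for every $T\supseteq\{0,1\}$.
\end{theorem}

The second constant is known as an upper bound for utility maximizers with budgets and divisible goods~\cite{CSTb}.

\begin{proof}
In \eqref{eq:smooth} only one bidder receives the item. Let $V$ be its value, and write $R=R(D)$. For the upper bounds we may take $t=1$.

\emph{All-pay.} Take $\beta=1/3$ and $w=2/3$. If $R\ge V/2$, then \eqref{eq:smooth} is immediate. Otherwise, a uniform bid on $[0,V]$ costs $V/2$ and has value at least $V-R>V/2$. So $g_1\ge V/2-R$ and $g_0\ge V-R$. Both $g_1+2R/3$ and $g_0/3+2R/3$ are therefore at least $V/3$.

For the lower bound, let one incumbent bid uniformly on $[0,1]$, and let the entrant have value $1$. Then $u=0$ and $R=1/2$. Lemma~\ref{lem:lower} gives $3$ for every $t$.

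\emph{Proportional lottery.} Take $w=(\sqrt5-1)/2$ and $\beta=1-w=w^2$. If $R\ge V$, then \eqref{eq:smooth} is immediate. Otherwise, a bid $b>0$ wins with probability at least $b/(b+R)$, by Jensen's inequality. Optimizing over $b$ gives $g_1\ge(\sqrt V-\sqrt R)^2$, and $b=V-R$ gives $g_0\ge V-R$. Hence $\beta g_0+wR\ge\beta V$, and
\[
g_1+wR-\beta V\ \ge\ wV-2\sqrt{VR}+R/w\ \ge\ 0.
\]

For the lower bound, let one incumbent bid $\beta$, and let the entrant have value $1$. Then $u=(1-\sqrt\beta)^2=\beta^2$. Lemma~\ref{lem:lower} gives $(1+\beta)/(\beta^2+\beta)=1/\beta=(3+\sqrt5)/2$.
\end{proof}

\end{document}
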